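\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PY}{\mathrm{PY}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\da}{\downarrow}
\newcommand{\dsum}{\sideset{}{^{\ne}}\sum}
\renewcommand{\ge}{\geqslant}
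\renewcommand{\le}{\leqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{note}[thm]{Remark}
\begin{document}

\title[Diffusions in the marked Kingman simplex]{Two-parameter diffusions in the marked Kingman simplex: generator, spectrum and Dirichlet form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Petrov's theorem \cite{Pe} describes the generator, the reversible measure and the spectrum of a two-parameter diffusion of ranked masses. In this paper we prove it for masses that carry types. Fix $0<\al<1$, $\te>-\al$, a compact metric space $S$ of types, and a Borel probability measure $\nu$ on $S$ with full support. Our state space is the \emph{marked Kingman simplex}
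\[
\Om=\Big\{\om=\{(x_i,u_i)\}\colon x_i\in(0,1],\ u_i\in S,\ \sum\nolimits_i x_i\le1\Big\}.
\]
Its points are unordered, at most countable collections of \emph{atoms} with masses $x_i$ and types $u_i$. It is compact and metrizable in the vague topology of measures on $(0,1]\times S$. Let $\Om_1$ be the dense subset where $\sum x_i=1$. Let $\Pi=\Pi_\te$ be the \emph{Pitman--Yor measure} on $\Om_1$: the masses have the Poisson--Dirichlet law $\mathrm{PD}(\al,\te)$, and the types are independent samples from $\nu$.

For functions $f_j(x,u)$ we form the \emph{monomial}
\[
\m[f_1,\dots,f_l](\om)=\dsum_{i_1,\dots,i_l}f_1(x_{i_1},u_{i_1})\cdots f_l(x_{i_l},u_{i_l}),
\]
where $\sum^{\ne}$ runs over pairwise distinct indices; the empty monomial is $1$. Let $C_\nu(S)=\{\ph\in C(S)\colon\nu(\ph)=0\}$. Denote by $\Gc\subset C(\Om)$ the linear span of the monomials in which each factor is
\begin{equation}\label{factors}
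\begin{array}{lll}
\text{either \emph{plain}:}& x^m,& m=2,3,\dots,\\
\text{or \emph{centered}:}& x^{m+\al}\ph(u),& m=1,2,\dots,\quad\ph\in C_\nu(S).
\end{array}
\end{equation}
Put $\sigma(s)=s(s-1+\te)$. For $f_j=x^{a_j}\ph_j(u)$ and $|a|=a_1+\dots+a_l$ we set
\begin{equation}\label{A}
A\m[f_1,\dots,f_l]=-\sigma(|a|)\,\m[f_1,\dots,f_l]+\sum_{j=1}^la_j(a_j-1-\al)\,\m[f_1,\dots,f_j/x,\dots,f_l]
\end{equation}
on $\Om_1$. Extended by continuity, this gives an operator $A\colon\Gc\to\Gc$. It is Petrov's expression $\sum x_i\partial_i^2-\sum x_ix_j\partial_i\partial_j-\sum(\te x_i+\al)\partial_i$, applied with the types frozen. What is new is the domain $\Gc$. It contains fractional powers and is not an algebra. We write
\[
\la:=\sigma(1+\al)=(1+\al)(\te+\al).
\]

\begin{mainthm}
{\rm(1)} Formula \eqref{A} defines a closable operator in $C(\Om)$;

{\rm(2)} The closure $\overline A$ generates a Feller process $\X(t)$ in $\Om$ with continuous paths. The ranked masses of $\X(t)$ form Petrov's diffusion;

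{\rm(3)} The process is reversible with respect to $\Pi$ and has no other invariant probability measure. Its Dirichlet form is the closure of the gradient form \eqref{form};

{\rm(4)} If $S$ has at least two points, the spectrum of the generator in $L^2(\Pi)$ is
\[
\{0\}\cup\{-\sigma(n)\colon n\ge2\}\cup\{-\sigma(n+k\al)\colon 1\le k\le n\},
\]
with the multiplicities given in \S\ref{s3.2}. The spectral gap equals $\la$;

{\rm(5)} On $\Om_1$ the transition function $P_t$ is the explicit series \eqref{series}. Uniformly in $\om\in\Om$ and $t\ge1$,
\begin{equation}\label{tv}
\sup_B|P_t(\om,B)-\Pi(B)|\le\frac{\Gamma(\te+2+2\al)}{\Gamma(2+\al)\Gamma(\te+1+\al)}\,e^{-\la t}\sum_ix_i^{1+\al}+O\big(e^{-2(1+\te)t}\big),
\end{equation}
and equality holds if $\nu$ is diffuse.
\end{mainthm}

When $S$ is one point there are no centered factors, and we get back the main theorem of \cite{Pe}. We leave out $\al=0$, since the model with types is then the classical Fleming--Viot process \cite{EK3,EG}.

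The Main theorem settles two problems on measure-valued processes. Let $\PY$ be the law of $\mu_\om=\sum x_i\delta_{u_i}$ under $\Pi$. Consider cylinder functions $F(\mu)=\Phi(\mu(\ph_1),\dots,\mu(\ph_n))$ with $\Phi$ smooth and $\ph_j$ bounded Borel, and put $\nabla F(\mu)=\sum_j\partial_j\Phi\cdot\ph_j$. Feng and Sun \cite{FS1,FS2} asked whether the form
\begin{equation}\label{FS}
\Ec^{\PY}(F,F)=\int\Var_\mu\big(\nabla F(\mu)\big)\,\PY(d\mu)
\end{equation}
is closable (we omit their factor $\frac12$).

\begin{thmA}
Let $\nu$ be any Borel probability measure on any Polish space $S$.

{\rm(1)} The form \eqref{FS} is closable in $L^2(\PY)$. If $\nu$ is diffuse, its closure is isomorphic to the Dirichlet form of $\X(t)$ for $[0,1]$ with Lebesgue measure;

{\rm(2)} We have $\la\Var_{\PY}(F)\le\Ec^{\PY}(F,F)$. The constant $\la$ is optimal if and only if $\nu$ has infinite support;

{\rm(3)} A logarithmic Sobolev inequality holds if and only if $\nu$ has finite support.
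\end{thmA}

The second problem concerns the process $\FV(\al,\te)$ in the space of purely atomic probability measures on $[0,1]$. It was built pathwise by Forman, Rizzolo, Shi and Winkel \cite{FRSW} for $\te\ge0$, and by Shi and Winkel \cite{SW} for $\te<0$. Forman, Pal, Rizzolo and Winkel \cite{FPRW} proved that its ranked masses form Petrov's diffusion. They conjectured that it is reversible and left its generator open.

\begin{thmB}
Let $S=[0,1]$ with Lebesgue measure. From every initial state, the atoms of $\FV(\al,\te)$ at time $t/2$ evolve as $\X(t)$. In particular, $\FV(\al,\te)$ has generator $2\overline A$ and is reversible with respect to $\PY$.
\end{thmB}

Much is known about the model without types. For $\al=0$ it goes back to \cite{EK1}, and its eigenstructure was found in \cite{Et}. For $\al>0$, its Dirichlet form was found in \cite{FS1}, its transition density and a logarithmic Sobolev inequality in \cite{FSWX}, a total variation bound in \cite{Zo}, and a dual process in \cite{GRSZ}. The terms with $k=0$ in our series \eqref{series} are this known transition density.

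With types and $\al>0$, closability of \eqref{FS} was known in special cases: for two types \cite{FS1}, and for $\al=\frac12$ with countably many types \cite{FS2}. Super Poincar\'e inequalities for the latter model are studied in \cite{Zh}. For $\al=\frac12$ and diffuse $\nu$, a process was obtained in \cite{FS2,FS3} from a Mosco limit, without its generator. The recent paper \cite{FS3} also constructs reversible diffusions with types and explicit generators for all $\al$. These have a different diffusion matrix and do not project onto Petrov's diffusion. For $\al=0$, the Poincar\'e inequality and the dichotomy in Theorem A(3) are due to Stannat \cite{St}.

We take from \cite{Pe,BO} the idea of working in a basis where the generator is triangular. The shape of the transition function follows Ethier and Griffiths \cite{EG}. The exponent $1+\al$ is suggested by \cite{FRSW,FPRW}, where, before normalization, each atom is a squared Bessel process with scale function $x^{1+\al}$. Unlike \cite{Pe}, we use no finite Markov chains; positivity of the semigroup comes from the Dirichlet form.

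In \S\ref{s1} we collect the properties of monomials and of $\Pi$. In \S\ref{s2} we prove an integration by parts formula and deduce closability of the gradient form. In \S\ref{s3} we construct $\X(t)$ and find its spectrum. In \S\ref{s4} we compute the transition function, which completes the proof of the Main theorem. Theorems A and B are proved in \S\ref{s5.1} and \S\ref{s5.2}.

\section{Monomials and the Pitman--Yor measure}\label{s1}
\subsection{Notation}\label{s1.1}
We write $(a)_b=\Gamma(a+b)/\Gamma(a)$, a polynomial in $a$ when $b$ is a nonnegative integer, and $a^{\da b}=a(a-1)\cdots(a-b+1)$. For a tuple $b$ we put $\m_b=\m[x^{b_1},\dots,x^{b_p}]$, and for integer $b$ we put $\m^*_b=\m[x^{\da b_1},\dots,x^{\da b_p}]$. The \emph{degree} of $\m[x^{a_1}\ph_1,\dots,x^{a_l}\ph_l]$ is $|a|$.

If all $f_j/x$ and $f/x$ are bounded, then on $\Om$
\begin{gather}
\m[f]\,\m[f_1,\dots,f_l]=\m[f,f_1,\dots,f_l]+\sum_j\m[f_1,\dots,ff_j,\dots,f_l],\label{prod}\\
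|\m[f_1,\dots,f_l]|\le\prod_j\sup|f_j/x|.\label{bound}
\end{gather}
By \eqref{prod}, the monomials with factors in a given algebra span the algebra generated by the corresponding functions $\m[f]$. Let $C_0=C_0((0,1]\times S)$. If all $f_j/x\in C_0$, the monomial is continuous on $\Om$. This is clear for compactly supported factors and follows in general from \eqref{bound}.

\subsection{The space $\Gc$}\label{s1.2}
A monomial with factors \eqref{factors}, exactly $k$ of them centered, has degree $n+k\al$ with an integer $n\ge k$. Let $\Gc_{k,n}$ be the span of the monomials with exactly $k$ centered factors and degree at most $n+k\al$. Thus $\Gc_{k,n}=0$ for $n<k$, and $\Gc_{0,0}=\Gc_{0,1}=\R$.

On $\Om_1$ we have $\m[x]=1$, so \eqref{prod} with $f=x$ eliminates factors equal to $x$ one at a time. Hence a monomial of degree $n+k\al$ with $k$ centered factors still agrees on $\Om_1$ with an element of $\Gc_{k,n}$ if we also allow the plain factor $x$. In \eqref{A} the terms with $a_j=1+\al$ vanish. Therefore
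\begin{equation}\label{tri}
\big(A+\sigma(n+k\al)\big)\Gc_{k,n}\subset\Gc_{k,n-1}.
\end{equation}
The same holds if the functions $\ph$ are confined to a finite-dimensional subspace of $C_\nu(S)$. So every element of $\Gc$ lies in a finite-dimensional $A$-invariant subspace. That $AF$ depends only on the function $F$ is checked in Proposition \ref{p2.2}.

\begin{lemma}\label{l1.1}
Let $\mathcal V$ be the span of the factors \eqref{factors}. The spaces $\{f/x\colon f\in\mathcal V\}$ and $\{\partial_xf\colon f\in\mathcal V\}$ are uniformly dense in $C_0$, and $\Gc$ is dense in $C(\Om)$.
\end{lemma}
\begin{proof}
Both spaces equal $x\R[x]+x^\al\R[x]\otimes C_\nu(S)$. This is dense because $x\R[x]$ and $x^\al\R[x]$ are dense in $C_0(0,1]$ and $C(S)=\R\oplus C_\nu(S)$. By multilinearity and \eqref{bound}, the closure of $\Gc$ contains all monomials with $f_j/x\in C_0$. These span a unital algebra that separates points, and the Stone--Weierstrass theorem applies.
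\end{proof}

\subsection{The Pitman--Yor measure}\label{s1.3}
Let $\Delta_l=\{y\in(0,1)^l\colon|y|<1\}$. For $y\in\Delta_l$, $v\in S^l$ and $\om'\in\Om_1$, let $[y,v,\om']\in\Om_1$ consist of the atoms $(y_j,v_j)$ and the atoms of $\om'$ with masses multiplied by $1-|y|$.

In size-biased order, the successive atoms of $\mathrm{PD}(\al,\te)$ take independent $\mathrm{Beta}(1-\al,\te+j\al)$ fractions of the remaining mass \cite{PY}. So after $l$ steps the normalized remainder is independent of the first $l$ atoms and has law $\Pi_{\te+l\al}$. A given $l$-tuple of atoms comes first with probability $\prod_jy_j/(1-y_1-\dots-y_{j-1})$. Dividing the joint density by this probability gives the Palm formula (cf.\ \cite{Ha}): for Borel $H\ge0$,
\begin{multline}\label{palm}
\int\dsum_{i_1,\dots,i_l}H(x_{i_1},\dots,x_{i_l};u_{i_1},\dots,u_{i_l};\om)\,\Pi(d\om)\\
=c_l\int H(y;v;[y,v,\om'])\,w_l(y)\,dy\,\nu^{\otimes l}(dv)\,\Pi_{\te+l\al}(d\om'),
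\end{multline}
where
\[
w_l(y)=(1-|y|)^{\te+l\al-1}\prod_jy_j^{-1-\al},\qquad c_l=\frac{\Gamma(\te+1)\prod_{j=1}^{l-1}(\te+j\al)}{\Gamma(1-\al)^l\,\Gamma(\te+l\al)}.
\]

Let $a_1,\dots,a_l\ge1$. Denote by $\Pi_{a,v}$ the law of $[Y,v,\om']$, where $(Y,1-|Y|)$ is Dirichlet with parameters $(a_1-\al,\dots,a_l-\al,\te+l\al)$ and $\om'$ is independent with law $\Pi_{\te+l\al}$. By \eqref{palm}, for bounded Borel $h$ and $F$,
\begin{equation}\label{post}
\int F\dsum_{i_1,\dots,i_l}h(u_{i_1},\dots,u_{i_l})\prod_jx_{i_j}^{a_j}\,d\Pi=\Nc(a)\int h(v)\,\Pi_{a,v}(F)\,\nu^{\otimes l}(dv),
\end{equation}
where
\begin{equation}\label{mom}
\Nc(a)=\int\m_a\,d\Pi=\frac{\Gamma(\te+1)\prod_{j=1}^{l-1}(\te+j\al)}{\Gamma(\te+|a|)}\prod_{j=1}^l\frac{\Gamma(a_j-\al)}{\Gamma(1-\al)}.
\end{equation}

\begin{lemma}\label{l1.2}
The measure $\Pi$ has full support in $\Om$.
\end{lemma}
\begin{proof}
A basic neighborhood of $\om$ is defined by finitely many continuous test functions vanishing for $x\le\ep$. Slightly decrease the masses of the atoms of $\om$ that exceed $\ep$, discard the other atoms, and add finitely many atoms of mass less than $\ep$. We can do this so as to get $(y,v)$ with $1-\ep<|y|<1$. Then $[y',v',\om']$ lies in the neighborhood for all $\om'$ and all $(y',v')$ close to $(y,v)$. By \eqref{palm} the neighborhood has positive measure.
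\end{proof}

\section{The Dirichlet form}\label{s2}
\subsection{Integration by parts}\label{s2.1}
Let $\Bc$ be the algebra of Borel functions $f$ on $[0,1]\times S$ that are $C^1$ in $x$, with $f(0,u)=0$ and $\partial_xf$ bounded. Let $\Dc$ consist of the functions
\[
G=\Phi(\m[f_1],\dots,\m[f_n]),\qquad f_j\in\Bc,\quad\Phi\in C^1(\R^n),
\]
on $\Om_1$. By \eqref{prod}, $\Dc$ contains every monomial with factors in $\Bc$; in particular $\Gc\subset\Dc$. The partial derivatives $\partial_iG=\partial G/\partial x_i$ are uniformly bounded. Put
\begin{equation}\label{form}
\begin{gathered}
\langle\nabla F,\nabla G\rangle=\sum_ix_i\,\partial_iF\,\partial_iG-\sum_ix_i\partial_iF\sum_ix_i\partial_iG,\\
\Ec(F,G)=\int\langle\nabla F,\nabla G\rangle\,d\Pi.
\end{gathered}
\end{equation}
This form is nonnegative. It involves only the differences $\partial_iG-\partial_jG$, so it does not depend on how $G$ is written.

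\begin{prop}\label{p2.1}
Let $F=\m[x^{a_1}\ph_1,\dots,x^{a_l}\ph_l]$ with bounded Borel $\ph_j$. Assume that for each $j$ either $a_j\ge2$, or $a_j=1+\al$ and $\nu(\ph_j)=0$. Define $AF$ by \eqref{A}. Then
\[
\Ec(F,G)=-\int G\,AF\,d\Pi\qquad\text{for all }G\in\Dc.
\]
\end{prop}
\begin{proof}
Put $s=|a|$. Differentiating $F$ term by term,
\[
\langle\nabla F,\nabla G\rangle=\dsum_{i_1,\dots,i_l}\prod_jx_{i_j}^{a_j}\ph_j(u_{i_j})\Big(\sum_ja_j\partial_{i_j}G-s\sum_ix_i\partial_iG\Big).
\]
Fix $v$ and $\om'$, and let $\widetilde G(y)=G([y,v,\om'])$. This function is $C^1$ on the closure of $\Delta_l$. By the chain rule, at $\om=[y,v,\om']$ the bracket above equals $\sum_j(a_j-sy_j)\,\partial\widetilde G/\partial y_j$. So \eqref{palm} gives
\begin{equation}\label{ibp}
\Ec(F,G)=c_l\int\prod_j\ph_j(v_j)\Big(\int_{\Delta_l}\sum_jV_j\frac{\partial\widetilde G}{\partial y_j}\,dy\Big)\nu^{\otimes l}(dv)\,\Pi_{\te+l\al}(d\om'),
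\end{equation}
where $V_j=(a_j-sy_j)\,y^aw_l(y)$ and $y^a=\prod y_j^{a_j}$. We compute
\begin{align*}
\frac{\operatorname{div}V}{y^aw_l}&=\sum_j\Big(\frac{a_j-1-\al}{y_j}-\frac{\te+l\al-1}{1-|y|}\Big)(a_j-sy_j)-ls\\
&=\sum_j\frac{a_j(a_j-1-\al)}{y_j}-\sigma(s).
\end{align*}
In particular $\operatorname{div}V$ is integrable on $\Delta_l$.

Apply the divergence theorem on $\{y_j>\ep\text{ for all }j,\ |y|<1-\ep\}$ and let $\ep\to0$. Since $\sum_jV_j=s(1-|y|)y^aw_l$, the face $|y|=1-\ep$ contributes $O(\ep^{\te+l\al})$. The face $y_j=\ep$ contributes $O(\ep^{a_j-1-\al})$, which tends to zero if $a_j\ge2$. If $a_j=1+\al$, its contribution tends to a bounded quantity determined by $\widetilde G|_{y_j=0}$. An atom of zero mass does not affect $G$, so this quantity does not depend on $v_j$. It therefore disappears in \eqref{ibp} on integration against $\ph_j(v_j)\nu(dv_j)$.

We may thus replace the inner integral in \eqref{ibp} by $-\int\widetilde G\operatorname{div}V\,dy$. By \eqref{palm} the result is $-\int G\,AF\,d\Pi$.
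\end{proof}

\subsection{Closability}\label{s2.2}
Put $\Ec_1(G)=\Ec(G,G)+\int G^2d\Pi$.

\begin{prop}\label{p2.2}
The space $\Gc$ is $\Ec_1$-dense in $\Dc$. The form $(\Ec,\Dc)$ is closable in $L^2(\Pi)$, and its closure is a conservative Dirichlet form. The operator $A$ is well defined on $\Gc$, and the generator $\Lc$ of the closed form extends it.
\end{prop}
\begin{proof}
Approximating $\Phi$ by polynomials in the $C^1$ norm on a cube and using \eqref{prod}, we reduce the first claim to $G=\m[f_1,\dots,f_l]$ with $f_j\in\Bc$. A bounded Borel function on $(0,1]\times S$ is a bounded $dx\otimes\nu$-a.e.\ limit of functions from $C_0$. So by Lemma \ref{l1.1} there are $f_{j,n}\in\mathcal V$ with $\partial_xf_{j,n}\to\partial_xf_j$ boundedly and a.e. Integrating in $x$, we also get $f_{j,n}\to f_j$ a.e., with $|f_{j,n}|\le Cx$.

By \eqref{palm} with $l=1$, the atoms almost surely avoid the exceptional null set. By dominated convergence, $G_n=\m[f_{1,n},\dots,f_{l,n}]\in\Gc$ and its partial derivatives converge boundedly and almost surely to those of $G$. Hence $\Ec_1(G_n-G)\to0$.

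Now let $G_n\in\Dc$ be $\Ec$-Cauchy with $G_n\to0$ in $L^2$. Proposition \ref{p2.1} gives $\Ec(F,G_n)\to0$ for $F\in\Gc$, and by density for all $F\in\Dc$. Therefore $\Ec(G_n,G_n)=\lim_{m}\Ec(G_n,G_n-G_m)\to0$. So the form is well defined on $L^2$-classes and closable.

If $\eta\in C^1(\R)$ and $|\eta'|\le1$, then $\eta(G)\in\Dc$ and $\Ec(\eta(G),\eta(G))\le\Ec(G,G)$. Hence the closure is a Dirichlet form \cite[Theorem 3.1.1]{FOT}. It is conservative since $\Ec(1,1)=0$. Finally, Proposition \ref{p2.1} shows that $F\in\Gc$ is in the domain of $\Lc$ and $\Lc F=AF$ a.e. By Lemma \ref{l1.2} this determines the continuous function $AF$.
\end{proof}

\section{The process in the marked simplex}\label{s3}
\subsection{The construction of the process}\label{s3.1}
\begin{prop}\label{p3.1}
The operator $A$ is closable in $C(\Om)$, and $\overline A$ generates a conservative Feller semigroup $T(t)$ that agrees with $e^{t\Lc}$. The corresponding process $\X(t)$ is reversible with respect to $\Pi$ and has continuous paths from every initial point. Its ranked masses form Petrov's diffusion.
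\end{prop}
\begin{proof}
On a finite-dimensional $A$-invariant subspace of $\Gc$, the operator $e^{t\Lc}$ is the matrix exponential $e^{tA}$. So it maps $\Gc$ to $\Gc$. It is a contraction of $L^\infty(\Pi)$, and by Lemma \ref{l1.2} the $L^\infty$ norm of a continuous function is its supremum norm. By Lemma \ref{l1.1} we obtain a strongly continuous contraction semigroup $T(t)$ on $C(\Om)$. It fixes $1$ and hence is positive. The dense invariant subspace $\Gc$ is a core, and there is an associated c\`adl\`ag strong Markov process \cite[Ch.~1, Proposition 3.3; Ch.~4, Theorem 2.7]{EK2}. Reversibility is the symmetry of $e^{t\Lc}$.

The span of the plain monomials is invariant, and on it \eqref{A} is the formula of \cite[Lemma 4.1]{Pe}. So the masses form Petrov's diffusion.

It remains to prove continuity of paths. Let $\mathcal A$ be the algebra spanned by the monomials with factors $x^m\ph(u)$, where $m\ge3$ and $\ph\in C(S)$. It separates points. For $F\in\mathcal A$, Proposition \ref{p2.1} shows that $\Lc F$ exists and is continuous. As the resolvents of $\Lc$ and $\overline A$ agree on $C(\Om)$, the function $F$ is in the domain of $\overline A$.

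Fix $F\in\mathcal A$ and $\om\in\Om$, and put $H=F-F(\om)$. The chain rule for \eqref{form} gives
\[
\Lc H^p=pH^{p-1}\Lc H+p(p-1)H^{p-2}\langle\nabla H,\nabla H\rangle\quad\text{a.e.}
\]
Hence $|\overline AH^2|\le C$ and $|\overline AH^4|\le CH^2$, with $C$ depending only on $F$. These bounds hold a.e., and so everywhere by continuity. Dynkin's formula gives $T(t)H^2(\om)\le Ct$ and then $T(t)H^4(\om)\le C^2t^2$. By the Markov property and Kolmogorov's criterion, $F(\X(t))$ is almost surely continuous. Apply this to a countable separating family of functions $F$.
\end{proof}

\subsection{The spectrum}\label{s3.2}
Let $\Ic=\{(0,n)\colon n\ge2\}\cup\{(k,n)\colon1\le k\le n\}$. For $(k,n)\in\Ic$ put
\[
\Hc_{k,n}=\{F\in\Gc_{k,n}\colon AF=-\sigma(n+k\al)F\},
\]
and let $\Hc_{0,0}=\R$.

\begin{prop}\label{p3.2}
There are decompositions, orthogonal in $L^2(\Pi)$,
\[
\Gc_{k,n}=\Gc_{k,n-1}\oplus\Hc_{k,n}\quad\text{for }(k,n)\in\Ic,\qquad\Gc=\R\oplus\bigoplus_{(k,n)\in\Ic}\Hc_{k,n}.
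\]
If $S$ is finite, then
\[
1+\sum_{(k,n)\in\Ic}\dim\Hc_{k,n}\,z^kq^n=\prod_{m\ge2}\frac1{1-q^m}\prod_{m\ge1}\frac1{(1-zq^m)^{|S|-1}}.
\]
If $S$ is infinite, the spaces $\Hc_{0,n}$ are the same, and $\Hc_{k,n}$ is infinite-dimensional for $k\ge1$.
\end{prop}
\begin{proof}
Take two monomials with different numbers of centered factors. In each term of their product some atom carries exactly one centered factor. Integrating over its type gives zero, so different values of $k$ give orthogonal spaces.

The function $\sigma$ is strictly increasing on $\{0\}\cup[1+\al,\infty)$. The operator $A$ is symmetric, hence diagonalizable on each finite-dimensional invariant subspace. With \eqref{tri} this gives both decompositions.

Next choose a basis of $C_\nu(S)$, and use only its elements as the functions $\ph$ in \eqref{factors}. The resulting factors are linearly independent. We claim that the monomials, indexed by finite multisets of factors, are linearly independent too. Given a nontrivial relation, let $l$ be the least number of factors occurring in it. Evaluate it at the points of $\Om$ with exactly $l$ atoms. The longer monomials vanish. What remains is a relation between distinct symmetrized tensor products of independent functions, valid on $\Delta_l\times S^l$. This is impossible.

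So $\dim\Hc_{k,n}$ is the number of multisets of degree $n+k\al$ with $k$ centered factors, and the dimension formulas follow.
\end{proof}

The space $\Gc$ is dense in $L^2(\Pi)$, and only finitely many $(k,n)\in\Ic$ have $n+k\al$ below a given bound. So Proposition \ref{p3.2} proves part (4) of the Main theorem. If $\al$ is rational, several pairs may give one eigenvalue, and their dimensions add. The eigenspace at the gap is the closure of
\begin{equation}\label{H11}
\Hc_{1,1}=\Big\{\sum\nolimits_ix_i^{1+\al}\ph(u_i)\colon\ph\in C_\nu(S)\Big\}.
\end{equation}
The next eigenvalue is $-\sigma(2)=-2(1+\te)$, which gives the gap of the model without types.

\section{The transition function}\label{s4}
\subsection{A family of symmetric functions}\label{s4.1}
For $\tau>0$ let $\G_\tau$ be a sample from $\Pi_\tau$ with all masses multiplied by an independent $\mathrm{Gamma}(\tau)$ variable of unit scale. Let $\G_0$ be empty. For positive integers $b=(b_1,\dots,b_p)$ define a polynomial in $r=(r_1,\dots,r_l)$ by
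\[
R_b^\tau(r)=\sum_{J\subset\{1,\dots,p\}}\Big(\sum_{\iota\colon J\hookrightarrow\{1,\dots,l\}}\prod_{j\in J}(r_{\iota(j)}-\al)_{b_j}\Big)\prod_{j\notin J}(1-\al)_{b_j-1}\prod_{i=0}^{p-|J|-1}\big(\tau+(l+i)\al\big),
\]
where $\iota$ runs over injections. We write $b-e_j$ for $b$ with $b_j$ lowered by one, and $b\setminus j$ for $b$ with $b_j$ deleted.

\begin{lemma}\label{l4.1}
{\rm(1)} Let all $r_i\ge1$ and $\tau+l\al\ge0$. Take $l$ independent masses with laws $\mathrm{Gamma}(r_i-\al)$, together with an independent $\G_{\tau+l\al}$. The expectation of $\m_b$ on this collection is $R_b^\tau(r)$.

{\rm(2)} Appending a zero to $r$ does not change $R_b^\tau(r)$. As a symmetric function,
\[
R_b^\tau=\m^*_b+\sum_{j\colon b_j\ge2}b_j(b_j-1-\al)\,\m^*_{b-e_j}+(\tau+(p-1)\al)\sum_{j\colon b_j=1}\m^*_{b\setminus j}+\cdots,
\]
where the dots stand for a linear combination of $\m_c^*$ with $|c|\le|b|-2$.
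\end{lemma}
\begin{proof}
(1) Put $\eta=\tau+l\al$. By \eqref{mom}, $\Ex\,\m_c(\G_\eta)=\prod_{i=0}^{q-1}(\eta+i\al)\prod_j(1-\al)_{c_j-1}$ for a $q$-tuple $c$. Split $\m_b$ according to the set $J$ of factors placed on the $l$ gamma masses.

(2) In $R_b^\tau(r,0)$ group the terms by the set $J$ of indices sent into $\{1,\dots,l\}$, and let $q=p-|J|$. At most one other index is sent to $l+1$, where it contributes $(-\al)_{b_j}=-\al(1-\al)_{b_j-1}$. So the first claim is the identity
\[
\prod_{i=1}^q(\eta+i\al)-q\al\prod_{i=1}^{q-1}(\eta+i\al)=\prod_{i=0}^{q-1}(\eta+i\al).
\]
Thus $R_b^\tau$ is a symmetric function of degree at most $|b|$, and it can be expanded in the basis $\m_c^*$. We find the leading terms with $l\ge|b|$ variables. We have
\[
(r-\al)_m=r^{\da m}+m(m-1-\al)\,r^{\da(m-1)}+\text{lower terms}.
\]
Hence the full set $J$ gives $\m_b^*$, the sum over $b_j\ge2$, and $-\al(l-p+1)\m^*_{b\setminus j}$ for each $b_j=1$. Any other $J$ reaches degree $|b|-1$ only if it omits a single $j$ with $b_j=1$. It then gives $(\tau+l\al)\m^*_{b\setminus j}$.
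\end{proof}

\subsection{Sampling kernels}\label{s4.2}
Let $\kappa_a(u,\cdot)=\nu$ if $a$ is an integer, and $\kappa_a(u,\cdot)=\delta_u-\nu$ otherwise. Let $0\le k\le N$, $N\ge1$ and $s=N+k\al$. For $\om\in\Om_1$ define the signed measure
\begin{equation}\label{K}
K_{k,N}(\om,\cdot)=\sum_{l\ge1}\frac1{l!}\sum_a\frac{\Gamma(s+1)}{\prod_j\Gamma(a_j+1)}\dsum_{i_1,\dots,i_l}\prod_jx_{i_j}^{a_j}\int\Pi_{a,v}(\cdot)\prod_j\kappa_{a_j}(u_{i_j},dv_j).
\end{equation}
Here $a$ runs over the $l$-tuples with $|a|=s$ that have $k$ entries in $\al+\mathbb Z_{>0}$ and the others in $\mathbb Z_{>0}$. For $k=0$ this is the operation of drawing a sample of size $N$ from the masses and then drawing from the posterior law given the induced partition.

Let $(r_i)$ be multinomial with $N-k$ trials and probabilities $(x_i)$. Then \eqref{K} can be rewritten as
\begin{equation}\label{K2}
K_{k,N}(\om,\cdot)=\frac{\Gamma(s+1)}{(N-k)!}\sum_{|I|=k}\Ex\Big[\prod_{i\in I}\frac{x_i^{1+\al}\,r_i!}{\Gamma(r_i+2+\al)}\;\Pi^{I,r}(\cdot)\Big].
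\end{equation}
The sum is over sets $I$ of $k$ atoms. The measure $\Pi^{I,r}$ is the integral in \eqref{K}, taken with exponents $r_i+1+\al$ on the atoms $i\in I$ and $r_i$ on the atoms $i\notin I$ with $r_i>0$. In particular, the total variation norm satisfies
\begin{equation}\label{Knorm}
\|K_{k,N}(\om,\cdot)\|\le2^k\,\Gamma(s+1).
\end{equation}

\begin{lemma}\label{l4.2}
Let $F\in\Hc_{k',n}$ and $d=n+k'\al$. On $\Om_1$ we have $K_{k,N}F=0$ unless $k'=k$ and $n\le N$. In that case
\[
K_{k,N}F=\beta F,\qquad\beta=\frac{\Gamma(s+1)\,\Gamma(s+\te)}{(N-n)!\;\Gamma(s+d+\te)}.
\]
\end{lemma}
\begin{proof}
Write $K=K_{k,N}$, and put $\beta=0$ if $n>N$.

{\bf1.} The operator $K$ is symmetric with respect to $\Pi$. Indeed, by \eqref{post}, $\int G\,KF\,d\Pi$ is a linear combination of the inner products $\big(\Pi_{a,\cdot}(G),\mathsf P_a\Pi_{a,\cdot}(F)\big)$ in $L^2(\nu^{\otimes l})$. Here $\mathsf P_a=\bigotimes_j\kappa_{a_j}$, and each $\kappa_{a_j}$ is an orthogonal projection in $L^2(\nu)$.

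{\bf2.} Let $F$ be a monomial of degree $d=n+k'\al$, with centered factors $x^{m_j+\al}\ph_j$, $j\le k'$, and plain part $\m_b$. Consider $\Pi^{I,r}(F)$. A term vanishes if a centered factor sits on an atom whose type is integrated against $\nu$. It also vanishes if an atom whose type is integrated against $\delta_{u_i}-\nu$ carries no centered factor. So $KF=0$ unless $k'=k$. If $k'=k$, the centered factors sit on $I$ in some order $i_1,\dots,i_k$, and they produce $\prod\ph_j(u_{i_j})$.

The Dirichlet parameters in $\Pi_{a,v}$ add up to $s+\te$. Multiplying all masses by an independent $\mathrm{Gamma}(s+\te)$ variable multiplies the expectation of $F$ by $(s+\te)_d$ and makes the Dirichlet components independent gamma variables. An atom $i\in I$ gets shape parameter $r_i+1$. By Lemma \ref{l4.1},
\[
\Pi^{I,r}(F)=\frac{R_b^{\te+k\al}(r_i\colon i\notin I)}{(s+\te)_d}\sum_{(i_1,\dots,i_k)}\prod_{j=1}^k\frac{\Gamma(r_{i_j}+1+m_j+\al)}{r_{i_j}!}\,\ph_j(u_{i_j}),
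\]
where the sum is over the orderings of $I$. Substituting into \eqref{K2},
\begin{multline*}
KF=\frac{\Gamma(s+1)}{(N-k)!\,(s+\te)_d}\dsum_{i_1,\dots,i_k}\prod_jx_{i_j}^{1+\al}\ph_j(u_{i_j})\\
\times\Ex\Big[\prod_j(r_{i_j}+2+\al)_{m_j-1}\;R_b^{\te+k\al}(r_i\colon i\notin I)\Big].
\end{multline*}
The expression under $\Ex$ equals $\prod_jr_{i_j}^{\da(m_j-1)}\,\m_b^*(r_i\colon i\notin I)$, of degree $n-k$, plus similar factorial terms of lower degree. Since $\Ex\prod r_i^{\da c_i}=(N-k)^{\da|c|}\prod x_i^{c_i}$, we obtain $KF\in\beta F+\Gc_{k,n-1}$.

{\bf3.} By step 2, $K$ preserves $\Gc_{k,n-1}$, and $F'=KF-\beta F\in\Gc_{k,n-1}$ for every $F\in\Hc_{k,n}$. By step 1 and Proposition \ref{p3.2}, $(F',F')=(F,KF')-\beta(F,F')=0$. So $F'=0$ by Lemma \ref{l1.2}.
\end{proof}

\subsection{The expansion and ergodicity}\label{s4.3}
Put $K'_{0,N}=K_{0,N}-\Pi$, and $K'_{k,N}=K_{k,N}$ for $k\ge1$. For $(k,n)\in\Ic$ let
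\[
Q_{k,n}=(2d-1+\te)\sum_{N=\max(k,1)}^n\frac{(-1)^{n-N}\,\Gamma(d+s-1+\te)}{(n-N)!\,\Gamma(s+1)\,\Gamma(s+\te)}\,K'_{k,N},
\]
where $d=n+k\al$ and $s=N+k\al$.

\begin{thm}\label{t4.3}
For $\om\in\Om_1$ and $t>0$,
\begin{equation}\label{series}
P_t(\om,\cdot)=\Pi+\sum_{(k,n)\in\Ic}e^{-\sigma(n+k\al)t}\,Q_{k,n}(\om,\cdot).
\end{equation}
The series converges in total variation, uniformly in $\om$.
\end{thm}
\begin{proof}
By \eqref{Knorm}, $\|Q_{k,n}(\om,\cdot)\|\le e^{Cn\log(n+1)}$, while $\sigma(n+k\al)$ grows like $n^2$. So the series converges as claimed. By Lemma \ref{l1.1} and Proposition \ref{p3.2}, it suffices to show that $Q_{k,n}$ is the identity on $\Hc_{k,n}$ and kills the other summands of $\Gc$.

It kills constants. By Lemma \ref{l4.2} it also kills $\Hc_{k',n'}$ if $k'\ne k$ or $n'>n$. On $\Hc_{k,n'}$ with $(k,n')\in\Ic$, $n'\le n$ and $d'=n'+k\al$, it is multiplication by
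\[
(2d-1+\te)\sum_{N=n'}^n\frac{(-1)^{n-N}}{(n-N)!\,(N-n')!}\cdot\frac{\Gamma(s+d-1+\te)}{\Gamma(s+d'+\te)}.
\]
For $n'=n$ this equals $1$. For $n'<n$ the ratio of gamma functions is a polynomial in $N$ of degree $n-n'-1$. The sum is a multiple of its difference of order $n-n'$, and so vanishes.
\end{proof}

\begin{cor}\label{c4.4}
Estimate \eqref{tv} holds, with equality for diffuse $\nu$, and $\Pi$ is the only invariant probability measure. If $S$ is finite, then for each $t>0$ there is $C_t$ such that $P_t(\om,\cdot)\le C_t\Pi$ for all $\om\in\Om_1$.
\end{cor}
\begin{proof}
The first term of the series is
\begin{equation}\label{Q11}
Q_{1,1}(\om,\cdot)=\frac{\Gamma(\te+2+2\al)}{\Gamma(2+\al)\Gamma(\te+1+\al)}\sum_ix_i^{1+\al}\int\Pi_{1+\al,v}(\cdot)\,(\delta_{u_i}-\nu)(dv).
\end{equation}
All other terms have $n+k\al\ge2$. Hence for $F\in C(\Om)$ and $t\ge1$,
\[
|T(t)F-\Pi(F)-e^{-\la t}Q_{1,1}F|\le Ce^{-2(1+\te)t}\|F\|
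\]
on $\Om_1$. Formula \eqref{Q11} makes sense on $\Om$ and makes $Q_{1,1}F$ continuous, so the bound holds on all of $\Om$. The measure \eqref{Q11} is a difference of two positive measures of equal mass. This gives \eqref{tv}, and with it the uniqueness of the invariant measure. If $\nu$ is diffuse, these two measures are mutually singular: under the first some atom has type in $\{u_i\}$, and under the second none does. So equality holds.

Let $S$ be finite and $\nu_*=\min_u\nu(\{u\})$. Since $\m_a\le1$, formula \eqref{post} gives $\Pi_{a,v}\le\Nc(a)^{-1}\nu_*^{-l}\,\Pi$. By \eqref{mom} and \eqref{K2}, we get $|K_{k,N}|(\om,\cdot)\le e^{CN\log(N+1)}\Pi$. Summing \eqref{series} proves the last claim.
\end{proof}

This completes the proof of the Main theorem.

\section{Measure-valued processes}\label{s5}
\subsection{The form of Feng and Sun}\label{s5.1}
In this subsection $S$ is Polish and $\nu$ is arbitrary.

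\begin{proof}[Proof of Theorem A]
{\bf1.} \emph{Closability and the Poincar\'e inequality.}
Choose a Borel map $\psi\colon[0,1]\to S$ that sends Lebesgue measure to $\nu$. To a cylinder function $F$ assign
\[
\widehat F=\Phi\big(\m[x\cdot\ph_1\circ\psi],\dots,\m[x\cdot\ph_n\circ\psi]\big),
\]
an element of $\Dc$ for the type space $[0,1]$. The map $F\mapsto\widehat F$ preserves constants and the $L^2$ norm, and $\Ec^{\PY}(F,F)=\Ec(\widehat F,\widehat F)$. So closability follows from Proposition \ref{p2.2}, and the inequality in (2) from Proposition \ref{p3.2}. The closure contains the cylinder functions with $\Phi\in C^1$.

{\bf2.} \emph{Diffuse $\nu$.} We may choose $\psi$ to be an isomorphism modulo null sets, and so assume that $S=[0,1]$. We must show that cylinder functions are $\Ec_1$-dense in $\Gc$. For $a>1$ and continuous $\ph$ put
\[
G_n=\sum_B\mu_\om(B)^a\ph(u_B),
\]
where $B$ runs over the $n$th dyadic partition and $u_B\in B$. Let $B_n(u)$ be the cell containing $u$. The types are almost surely distinct, so $\mu_\om(B_n(u_i))\to x_i$. It follows that $G_n\to\m[x^a\ph]$ and $\partial_iG_n\to ax_i^{a-1}\ph(u_i)$, boundedly and almost surely. Hence polynomials in such $G_n$ converge in $\Ec_1$ to the corresponding polynomials in the functions $\m[x^a\ph]$. By \eqref{prod} the latter include $\Gc$.

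{\bf3.} \emph{Infinite support.} There are Borel sets $B$ with $\ep=\nu(B)>0$ arbitrarily small. For $b>1$, dominated convergence gives, as $\ep\to0$,
\[
\int\mu(B)^b\,d\PY=\ep\int\sum_ix_i\Big(x_i+\sum_{j\ne i}x_j\mathbf 1_B(u_j)\Big)^{b-1}d\Pi=\ep\big(\Nc(b)+o(1)\big).
\]
Take $F=\mu(B)^a$ with $a=1+\al$. Then
\[
\Var_{\PY}(F)\sim\ep\,\Nc(2a),\qquad\Ec^{\PY}(F,F)\sim\ep a^2\big(\Nc(2a-1)-\Nc(2a)\big).
\]
By \eqref{mom}, $\Nc(2a-1)/\Nc(2a)=(\te+1+2\al)/(1+\al)$. So the ratio of energy to variance tends to $\la$, and $\la$ is optimal. Further, $|F^2\log F^2|\le C\mu(B)$. Hence the entropy $\int F^2\log\big(F^2/\int F^2\big)$ is of order $\ep\log(1/\ep)$, while the energy is of order $\ep$. So no logarithmic Sobolev inequality holds.

{\bf4.} \emph{Finite support.} Replace $S$ by the support of $\nu$, and regard cylinder functions as elements of $\Dc$. The case of one point is trivial. By Corollary \ref{c4.4}, $T(t)$ is bounded from $L^2(\Pi)$ to $L^\infty(\Pi)$. This implies a defective logarithmic Sobolev inequality for $\Ec$, and the spectral gap makes it tight \cite[\S\S5.1--5.2]{BGL}. It holds in particular for cylinder functions.

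Suppose that $\la$ is optimal. Then there are cylinder functions of mean zero and norm one whose energies tend to $\la$. The space \eqref{H11} is finite-dimensional and the next eigenvalue is separated from it. So a subsequence converges in $L^2$ to some $\m[x^{1+\al}\ph]\ne0$, which is therefore almost surely a function of $\mu_\om$. Apply \eqref{palm} with $l=2$ and $v_1=v_2$, where $\ph(v_1)\ne0$. It shows that $y_1^{1+\al}+y_2^{1+\al}$ is a.e.\ a function of $y_1+y_2$, which is false.
\end{proof}

\begin{note}
For locally compact $S$, it is observed in \cite{FS1,FS2} that closability makes the closure of \eqref{FS} a quasi-regular local Dirichlet form. So it has an associated $\PY$-reversible diffusion. If $\nu$ has atoms, $\mu_\om$ does not determine $\om$, and we do not claim that this diffusion is the image of $\X(t)$. For finite support we do not find the optimal Poincar\'e constant.
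\end{note}

\subsection{The two-parameter Fleming--Viot process}\label{s5.2}
Let $S=[0,1]$ with Lebesgue measure. We identify a finite purely atomic measure with the collection of its atoms. The process $\FV(\al,\te)$ is defined through a process $\mu(y)$, $y\ge0$, of such measures. We run both at half the speed used in \cite{FRSW,SW}. Let $Z$ denote the diffusion with generator $\ell=z\partial_z^2-\al\partial_z$ absorbed at $0$. We use the following facts from \cite[\S\S1, 5]{FRSW} and \cite[\S5]{SW}; see also the summary in \cite{FPRW}.

(a) Let $\te\ge0$ and $\mu(0)=\sum x_i\delta_{u_i}$. The process is Markov, and $\mu(y)$ is the sum of independent measures: $y\G_\te$ and one \emph{clade} for each $i$. Take $r_i$ Poisson with mean $x_i/y$. The $i$th clade is zero if $r_i=0$. Otherwise it is one atom of mass $y\,\mathrm{Gamma}(r_i-\al)$ plus an independent copy of $y\G_\al$.\footnote{In \cite{FRSW} the mass of this atom is given by its Laplace transform $(1+qy)^\al(e^{x_i/(y(1+qy))}-1)/(e^{x_i/y}-1)$. Expanding the exponential gives our description.} The type of that atom is either $u_i$ or an independent uniform point, with probabilities depending on its mass. The mass located at $u_i$ has the law of $Z(y)$ started from $x_i$.

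(b) Let $\te<0$. The largest atom evolves as $Z$, and the rest evolves independently as the process with parameter $\te+\al$, until $Z$ is absorbed. The procedure is then repeated. These stages exhaust the time before the total mass hits zero.

(c) In both cases the paths are continuous in total variation. The total mass $M(y)$ is a diffusion with generator $z\partial_z^2+\te\partial_z$. The process $\FV(\al,\te)$ at time $t/2$ is $\pi(t)=\mu(\rho(t))/M(\rho(t))$, where $\int_0^{\rho(t)}dy/M(y)=t$. The time $\rho(t)$ precedes the first zero of $M$.

We now allow the plain factor $x$ along with \eqref{factors}. For $F=\m[f_1,\dots,f_p]$, with exponents $a_j$, let $F_j$ be the monomial with $f_j$ deleted. Put
\[
L_\te F=\sum_{j\colon f_j\ne x}a_j(a_j-1-\al)\,\m[f_1,\dots,f_j/x,\dots,f_p]+(\te+(p-1)\al)\sum_{j\colon f_j=x}F_j.
\]

\begin{lemma}\label{l5.2}
The process $F(\mu(y))-\int_0^yL_\te F(\mu(z))\,dz$ is a continuous local martingale up to the first zero of $M$.
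\end{lemma}
\begin{proof}
Continuity follows from (c). First let $\te\ge0$. Let $F$ have centered factors $x^{a_j}\ph_j$, $j\le k$, and plain part $\m_b$. New types are independent and uniform. So in $\Ex F(\mu(y))$ only those terms remain in which the centered factors sit on surviving initial atoms $i_1,\dots,i_k$.

Their $k$ clades contribute $k$ further copies of $y\G_\al$. The sum of independent copies of $\G_\tau$ and $\G_{\tau'}$ is a copy of $\G_{\tau+\tau'}$, by \cite[Proposition 21]{PY}. So (a) and Lemma \ref{l4.1} give
\[
\Ex F(\mu(y))=\dsum_{i_1,\dots,i_k}\prod_j\ph_j(u_{i_j})\,\Ex\big[Z_{i_j}(y)^{a_j}\big]\cdot y^{|b|}\,\Ex R_b^{\te+k\al}(r_i\colon i\ne i_1,\dots,i_k),
\]
where $Z_i$ starts from $x_i$.

We have $\ell z^a=a(a-1-\al)z^{a-1}$, and $Z$ has moments of all orders. Hence $Z^{1+\al}$ is a martingale. By induction, for $a\in\al+\mathbb Z_{>0}$ the expectation $\Ex Z_i(y)^a$ is a polynomial in $y$ that begins with $x_i^a+y\,a(a-1-\al)x_i^{a-1}$. Its coefficients are multiples of the powers $x_i^{m+\al}$, $m\ge1$. Also, $\Ex\,\m_c^*(r)=y^{-|c|}\m_c(x)$ for independent Poisson variables.

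By Lemma \ref{l4.1}(2), $\Ex F(\mu(y))$ is therefore a polynomial in $y$ of the form $F+yL_\te F+\cdots$, whose coefficients are linear combinations of monomials in $\mu(0)$. The semigroup property gives $\frac d{dy}\Ex F(\mu(y))=\Ex L_\te F(\mu(y))$. The martingale property follows from the Markov property.

Now let $\te<0$. During one stage of (b) we have $\mu=Z\delta_u+\mu'$, where $\mu'$ has parameter $\te+\al>0$. By (a) and continuity, $\mu'$ never charges $u$. Hence
\[
F(\mu)=F(\mu')+\sum_jf_j(Z,u)F_j(\mu').
\]
By the first case and independence, this process has drift
\[
L_{\te+\al}F(\mu')+\sum_j\big[(\ell f_j)(Z,u)\,F_j(\mu')+f_j(Z,u)\,L_{\te+\al}F_j(\mu')\big].
\]
The terms in which a factor $f_j\ne x$ is lowered add up to the corresponding term of $L_\te F(\mu)$. The terms in which a factor $f_j=x$ is removed add up to
\[
(\te+p\al-\al)F_j(\mu')+(\te+(p-1)\al)\sum_{i\ne j}f_i(Z,u)\,F_{ij}(\mu')=(\te+(p-1)\al)F_j(\mu),
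\]
where $F_{ij}$ has both factors deleted. So the drift is $L_\te F(\mu)$ in every stage.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F=\m[f_1,\dots,f_p]\in\Gc$ have degree $s$. Expand $MF=\m[x]F$ by \eqref{prod}, and use $(a+1)(a-\al)-a(a-1-\al)=2a-\al$. This gives
\[
L_\te(MF)-ML_\te F=\Big(\te+p\al+\sum_j(2a_j-\al)\Big)F=(\te+2s)F.
\]
By Lemma \ref{l5.2}, the covariation of $M$ and $F(\mu)$ is $\int2sF(\mu)\,dy$. By It\^o's formula, $F(\mu/M)=M^{-s}F(\mu)$ has drift
\[
M^{-s}L_\te F(\mu)+\big(s(s+1)-s\te-2s^2\big)M^{-s-1}F(\mu)=M^{-1}(AF)(\mu/M).
\]
After the time change, $F(\pi(t))-\int_0^tAF(\pi(z))\,dz$ is a local martingale. It is bounded on finite intervals, so it is a martingale.

For $F\in\Hc_{k,n}$ it follows that $e^{\sigma(n+k\al)t}F(\pi(t))$ is a martingale. Thus
\[
\Ex[F(\pi(t+h))\mid\pi(z),\,z\le t]=T(h)F(\pi(t)).
\]
By linearity and density this holds for all $F\in C(\Om)$. So $\pi(t)$ has the law of $\X(t)$, and reversibility follows from Proposition \ref{p3.1}.
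\end{proof}

\begin{note}
In the arXiv version of \cite{FPRW} it is also conjectured that $\FV(\al,\te)$ is a polynomial process in the sense of \cite{CLS}. This is not so. For such a process $\Ex\,\pi(t)(\ph)$ would be an affine function of $\pi(0)=\sum x_i\delta_{u_i}$. But for $\ph\in C_\nu(S)$, formulas \eqref{series} and \eqref{Q11} show that $e^{\la t}\,\Ex\,\pi(t)(\ph)$ tends to a positive multiple of $\sum x_i^{1+\al}\ph(u_i)$ as $t\to\infty$. This limit is not affine unless $\ph=0$.
\end{note}

\begin{thebibliography}{FSWX}
\bibitem[BGL]{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem[BO]{BO} A.~Borodin, G.~Olshanski, Infinite-dimensional diffusions as limits of random walks on partitions, \emph{Probab. Theory Related Fields} 144 (2009), 281--318.
\bibitem[CLS]{CLS} C.~Cuchiero, M.~Larsson, S.~Svaluto-Ferro, Probability measure-valued polynomial diffusions, \emph{Electron. J. Probab.} 24 (2019).
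\bibitem[Et]{Et} S.~N.~Ethier, Eigenstructure of the infinitely-many-neutral-alleles diffusion model, \emph{J. Appl. Probab.} 29 (1992), 487--498.
\bibitem[EG]{EG} S.~N.~Ethier, R.~C.~Griffiths, The transition function of a Fleming--Viot process, \emph{Ann. Probab.} 21 (1993), 1571--1590.
\bibitem[EK1]{EK1} S.~N.~Ethier, T.~G.~Kurtz, The infinitely-many-neutral-alleles diffusion model, \emph{Adv. Appl. Probab.} 13 (1981), 429--452.
\bibitem[EK2]{EK2} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
\bibitem[EK3]{EK3} S.~N.~Ethier, T.~G.~Kurtz, Fleming--Viot processes in population genetics, \emph{SIAM J. Control Optim.} 31 (1993), 345--386.
\bibitem[FS1]{FS1} S.~Feng, W.~Sun, Some diffusion processes associated with two parameter Poisson--Dirichlet distribution and Dirichlet process, \emph{Probab. Theory Related Fields} 148 (2010), 501--525.
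\bibitem[FS2]{FS2} S.~Feng, W.~Sun, A dynamic model for the two-parameter Dirichlet process, \emph{Potential Anal.} 51 (2019); arXiv:1706.06146.
\bibitem[FS3]{FS3} S.~Feng, W.~Sun, Dynamical models for the two-parameter Poisson--Dirichlet distribution and the Pitman--Yor process, arXiv:2606.08925.
\bibitem[FSWX]{FSWX} S.~Feng, W.~Sun, F.-Y.~Wang, F.~Xu, Functional inequalities for the two-parameter extension of the infinitely-many-neutral-alleles diffusion, \emph{J. Funct. Anal.} 260 (2011), 399--413.
\bibitem[FPRW]{FPRW} N.~Forman, S.~Pal, D.~Rizzolo, M.~Winkel, Ranked masses in two-parameter Fleming--Viot diffusions, \emph{Trans. Amer. Math. Soc.} 376 (2023), 1089--1111; arXiv:2101.09307.
\bibitem[FRSW]{FRSW} N.~Forman, D.~Rizzolo, Q.~Shi, M.~Winkel, A two-parameter family of measure-valued diffusions with Poisson--Dirichlet stationary distributions, \emph{Ann. Appl. Probab.} 32 (2022), 2211--2253.
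\bibitem[FOT]{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem[GRSZ]{GRSZ} R.~C.~Griffiths, M.~Ruggiero, D.~Span\`o, Y.~Zhou, Dual process in the two-parameter Poisson--Dirichlet diffusion, arXiv:2102.08520.
\bibitem[Ha]{Ha} K.~Handa, The two-parameter Poisson--Dirichlet point process, \emph{Bernoulli} 15 (2009), 1082--1116.
\bibitem[Pe]{Pe} L.~Petrov, A two-parameter family of infinite-dimensional diffusions in the Kingman simplex, \emph{Funct. Anal. Appl.} 43 (2009), 279--296; arXiv:0708.1930.
\bibitem[PY]{PY} J.~Pitman, M.~Yor, The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator, \emph{Ann. Probab.} 25 (1997), 855--900.
\bibitem[SW]{SW} Q.~Shi, M.~Winkel, Up-down ordered Chinese restaurant processes with two-sided immigration, emigration and diffusion limits, arXiv:2012.15758.
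\bibitem[St]{St} W.~Stannat, On the validity of the log-Sobolev inequality for symmetric Fleming--Viot operators, \emph{Ann. Probab.} 28 (2000), 667--684.
\bibitem[Zh]{Zh} W.~Zhang, Super Poincar\'e inequality for a dynamic model for the two-parameter Dirichlet process, arXiv:1807.04858.
\bibitem[Zo]{Zo} Y.~Zhou, Ergodic inequality of a two-parameter infinitely-many-alleles diffusion model, \emph{J. Appl. Probab.} 52 (2015), 238--246.
\end{thebibliography}
\end{document}
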